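\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Riemann solutions of the two-fluid Navier-Stokes-Poisson system]{Shock profiles and stability of Riemann solutions for the two-fluid Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Navier-Stokes-Poisson system for ions and electrons with arbitrary masses, temperatures and viscosities. We prove that every Lax shock of the quasineutral Euler system has a smooth traveling wave profile, whatever its strength and whatever the Debye length. We then show that every Riemann solution, with shocks and rarefaction waves of arbitrary strength, is time-asymptotically stable under small $H^1$ perturbations if the Debye length is small. For an arbitrary Debye length the same holds if the shocks are weak. No zero-mass condition is imposed. The main difficulty is that long Langmuir waves are undamped and are amplified by compression. For strong shocks it is overcome by showing that the variation of the plasma frequency across the layer refracts these waves to short scales, where they are dissipated.
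\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isothermal viscous plasma of ions ($\al=i$) and electrons ($\al=e$) on the line is governed by the two-fluid Navier-Stokes-Poisson (NSP) system
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\pa_tn_\al+\pa_x(n_\al u_\al)=0,\\[2mm]
m_\al n_\al(\pa_tu_\al+u_\al\pa_xu_\al)+T_\al\pa_xn_\al-q_\al n_\al E=\mu_\al\pa_x^2u_\al,\\[2mm]
\la^2\pa_xE=n_i-n_e,\qquad \la^2\pa_tE=n_eu_e-n_iu_i .
\end{array}\right.
\end{equation}
Here $n_\al>0$ and $u_\al$ are the densities and velocities, $E=\pa_x\phi$ is the electric field, and $q_i=1$, $q_e=-1$. The masses $m_\al$, temperatures $T_\al$, viscosities $\mu_\al$ and Debye length $\la$ are positive constants. The last equation follows from the others under the far-field condition
\begin{equation}\label{far}
[n_\al,u_\al,E]\to[n_L,u_L,0]\ \ (x\to-\infty),\qquad [n_\al,u_\al,E]\to[n_R,u_R,0]\ \ (x\to+\infty).
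\end{equation}
Set $m=m_i+m_e$, $T=T_i+T_e$, $\mu=\mu_i+\mu_e$, and
\[
c=\sqrt{T/m},\qquad m_*=\frac{m_im_e}{m},\qquad \kappa=\frac{T_im_e-T_em_i}{m}.
\]
The large-time behavior of \eqref{NSP}, \eqref{far} should be given by the Riemann problem for the quasineutral Euler system
\begin{equation}\label{Euler}
\pa_tn+\pa_x(nu)=0,\qquad \pa_t(nu)+\pa_x(nu^2+c^2n)=0 .
\end{equation}
For all data with $n_L,n_R>0$, the Riemann solution consists of a $1$-wave and a $2$-wave, each a shock or a rarefaction wave, separated by a state $[n_M,u_M]$ with $n_M>0$; cf.~\cite{S}. Duan and Liu \cite{DL} confirmed this picture for a single rarefaction wave, and raised the question of the stability of traveling waves. In this paper all four wave patterns are treated. We prove the following.
\begin{itemize}
\item Every Lax shock of \eqref{Euler} has a profile for \eqref{NSP}, for all values of the parameters (Theorem \ref{thm.ex}).
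\item Every Riemann solution, of any strength, is asymptotically stable if $\la$ is small. For any $\la$, it is asymptotically stable if its shocks are weak (Theorem \ref{thm.st}).
\end{itemize}
Small $\la$ is the usual plasma regime, in which the Debye length is much shorter than the viscous length. We make no claim about the stability of strong shocks when $\la$ is not small.

Most earlier results on NSP shocks concern the one-fluid model, where the electrons obey the Boltzmann relation. For that model, weak profiles were constructed by Duan-Liu-Zhang \cite{DLZ}, who proved their stability under zero-mass perturbations. Kang-Kwon-Shim \cite{KKS} removed the zero-mass condition and Shim \cite{Sh} added a rarefaction wave. Heat-conducting ions were treated recently in \cite{DLi,LY,BSX,GSW}. The shocks in all these works are weak. For two fluids, rarefaction waves and boundary layers were studied in \cite{DY,DL}. Li-Wang-Yang-Zhong \cite{LWYZ} proved the stability of weak shocks for the bipolar Vlasov-Poisson-Boltzmann system with equal masses, where the profile carries no electric field. The two-fluid shock structure is a classical problem of plasma physics \cite{JP}, and inviscid traveling waves were analyzed in \cite{CDMS}. We know of no earlier existence or stability theorem for shock profiles of \eqref{NSP} with distinct species, even at small amplitude.

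For the Navier-Stokes equations without field, the theory starts with Matsumura-Nishihara \cite{MN85,MN86}. Weak composite waves were treated in \cite{KVW,HKK} by the weighted relative entropy method of Kang-Vasseur \cite{KV}. For one strong shock we mention Mascia-Zumbrun \cite{MZ}, and the very recent works of Mei-Yuan \cite{MY} and Wu-Yuan \cite{WY}, which need no integrability of the perturbation.

The new feature of \eqref{NSP} is the Langmuir oscillation of $E$ and $u_i-u_e$, with frequency $\la^{-1}\sqrt{n/m_*}$. It is undamped at long wavelengths, it is not a conserved quantity, and compression feeds it. In a rarefaction wave it is controlled by the expansion, through an identity found in \cite{DL}. In a shock that effect has the wrong sign. We use instead that the frequency varies strictly monotonically through the layer. Neighboring oscillators then dephase quickly, and the local Langmuir energy is only $O(\la^{1/3})$ times the dissipation. What remains is a perturbation of the Navier-Stokes equations linearized at a strong shock. There we apply the weight of \cite{MN85} to the mass and momentum \emph{fluxes} in place of the antiderivatives, and match the resulting energy with the physical energy far from the layer. A phase fixed by a weighted mean, a smoothing step and the control of incoming waves also appear in \cite{WY}, within a different argument based on observability. For weak shocks we follow the method of \cite{KV,KVW}, with a correction that removes a coupling between acoustic and Langmuir modes. The existence proof uses the Conley index, as is classical for magnetofluid shocks \cite{S,He}; the work lies in the a priori bounds.

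Section 2 constructs the profiles. Section 3 states the stability theorem and gives the basic energy estimates. The cases of small Debye length and of weak shocks are completed in Sections 4 and 5. The linear estimate for a strong Navier-Stokes layer is proved in the appendix.

\medskip
\noindent{\it Notations.} $\|\cdot\|$ is the $L^2(\R)$ norm, $\sum$ without an index is the sum over $\al=i,e$, and a prime is the derivative in the traveling wave variable $y$. We write $a\sim b$ if $a/C\le b\le Ca$.

\section{Shock profiles}

The system is invariant under Galilean transformations and under $[x,u_\al,E]\mapsto[-x,-u_\al,-E]$. For a $k$-shock of speed $\sigma$ we use the \emph{shock frame}, with $y=x-\sigma t$ if $k=1$ and $y=-(x-\sigma t)$ if $k=2$. The middle state then lies at $y=+\infty$. In this frame the Rankine-Hugoniot and Lax conditions for the end states $[n_\pm,u_\pm]$ are
\begin{equation}\label{RH}
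n_\pm u_\pm=j>0,\qquad u_-u_+=c^2,\qquad u_->c>u_+>0 .
\end{equation}
The strength is $\de=u_--u_+$. Put
\[
p_\al(u)=j\Big(m_\al u+\frac{T_\al}{u}\Big),\qquad p=p_i+p_e,\qquad \Gamma=p(u_\pm)=mj(u_-+u_+).
\]
A profile is a steady solution in the shock frame. It satisfies $n_\al=j/u_\al$ and
\begin{equation}\label{ODE}
\begin{gathered}
\mu_\al u_\al'=p_\al(u_\al)-S_\al,\qquad S_\al'=\frac{q_\al jE}{u_\al},\qquad \la^2E'=\frac j{u_i}-\frac j{u_e},\\
S_i+S_e-\tfrac12\la^2E^2=\Gamma .
\end{gathered}
\end{equation}
The last relation is a first integral. After eliminating $S_e$ with it, \eqref{ODE} is a flow on $\mathcal M=\{[u_i,u_e,S_i,E]\in\R^4:\ u_i,u_e>0\}$.

\subsection{Existence for arbitrary strength}

\begin{theorem}\label{thm.ex}
Let $m_\al,T_\al,\mu_\al,\la>0$ be arbitrary, and let \eqref{RH} hold. Then there is a smooth profile with $n_\al>0$ such that $[n_\al,u_\al,E]\to[n_\pm,u_\pm,0]$ exponentially as $y\to\pm\infty$. The jump of the potential is
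\begin{equation}\label{jump}
\phi(+\infty)-\phi(-\infty)=\kappa\ln\frac{n_+}{n_-}+\frac1{mj}\int_\R\big(m_e\mu_i|u_i'|^2-m_i\mu_e|u_e'|^2\big)dy .
\end{equation}
\end{theorem}

\begin{proof}
Fix $j$, and let $\Gamma$ vary between $mjc$ and its given value. The rest points are given by $E=0$, $u_i=u_e=u$, $p(u)=\Gamma$. There are none for $\Gamma<2mjc$, one for $\Gamma=2mjc$, and two for $\Gamma>2mjc$.

\medskip\noindent{\bf Step 1.} {\it Gradient structure.}
Let $G_\al(u)=j(\frac12m_\al u^2-T_\al\ln u+T_\al)$, which tends to $+\infty$ as $u\to0$ and as $u\to\infty$. By \eqref{ODE},
\begin{equation}\label{Bern}
B_\al:=G_\al(u_\al)-\mu_\al u_\al u_\al'\qquad\text{satisfies}\qquad B_\al'=q_\al jE-\mu_\al|u_\al'|^2 .
\end{equation}
So $H=B_i+B_e$ is nonincreasing. If $H$ is constant on an interval, then $u_\al$ and $S_\al$ are constant there, whence $E=0$ and $u_i=u_e$. Thus $H$ is strictly decreasing on nonconstant orbits. Its values at the two rest points differ by $H_--H_+=\int_{u_+}^{u_-}(\Gamma-p(u))\,du>0$. Hence an orbit with compact closure in $\mathcal M$ is a rest point or runs from $u_-$ to $u_+$.

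\medskip\noindent{\bf Step 2.} {\it A priori bounds.}
Take a connecting orbit. The constants below do not depend on the orbit or on $\Gamma$. By \eqref{Bern}, for a suitable primitive $\phi$ of $E$,
\begin{equation}\label{Bern2}
|H|+\sum\|u_\al'\|^2\le C,\qquad |G_\al(u_\al)-\mu_\al u_\al u_\al'-q_\al j\phi|\le C .
\end{equation}
At a maximum of $\sum\mu_\al u_\al^2$ we have $\sum G_\al(u_\al)=H\le C$. Therefore $u_\al\le C$ on $\R$. Since $G_\al$ is bounded below, \eqref{Bern2} gives $q_\al\phi\ge-C(1+|u_\al'|)$ for both species. So $\phi$ is bounded in $L^2(I)$, uniformly over intervals $I$ of length $3$. Moreover
\[
q_\al n_\al\phi\ge\frac{G_\al(u_\al)-C}{u_\al}-\mu_\al u_\al'\ge-C-\mu_\al|u_\al'| .
\]
Multiply $\la^2\phi''=n_i-n_e$ by $\zeta^2\phi$, where $\zeta$ is a cutoff supported in $I$ and equal to $1$ on its middle third. This gives
\[
\la^2\|\zeta\phi'\|^2\le C+2\la^2\|\zeta\phi'\|\,\|\zeta'\phi\| .
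\]
Hence $|\phi|\le C$ on $\R$. At a minimum of $u_\al$, \eqref{Bern2} now gives $G_\al(u_\al)\le C$, so $u_\al\ge1/C$. Finally \eqref{Bern2} bounds $u_\al'$, and \eqref{ODE} bounds $S_\al$ and $E$. Thus all orbits with compact closure lie in one compact subset of $\mathcal M$.

\medskip\noindent{\bf Step 3.} {\it The index.}
The eigenvalues $z$ at a rest point $u$ solve
\begin{equation}\label{char}
\la^2u^3z^2A_iA_e+j^2(A_i+A_e)=0,\qquad A_\al=\tfrac{dp_\al}{du}(u)-\mu_\al z .
\end{equation}
If $z\ne0$ were purely imaginary, $1/A_i+1/A_e$ would be real. This is impossible, since the two summands have nonzero imaginary parts of the same sign. The value $z=0$ is a root only for $u=c$, and then it is simple. So the rest points $u_\pm$ are hyperbolic.

We use three standard properties of the Conley index \cite{Co,S}. It is constant along a family of flows with a common isolating neighborhood. The index of a disjoint union is the wedge of the indices. The index of a hyperbolic rest point is a pointed sphere. By Step 2, a large compact subset of $\mathcal M$ is an isolating neighborhood for all the $\Gamma$ considered. Its maximal invariant set is empty for $\Gamma=mjc$, so the index is trivial. This set therefore cannot consist of the two rest points alone, and a connecting orbit exists. The convergence is exponential by hyperbolicity. Integrating $m_eB_i'-m_iB_e'$ over $\R$ gives \eqref{jump}.
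\end{proof}

\subsection{Monotone profiles}
Stability will be proved in two regimes.
\begin{itemize}
\item[(A)] The states are fixed and $\la$ is small. Constants $C$ are independent of $\la$.
\item[(B)] $\la$ is fixed, the states lie in a fixed compact subset of $(0,\infty)\times\R$, and the shock strengths are small. Constants $C$ are independent of these strengths.
\end{itemize}
From now on profiles are denoted by $[\sn_\al,\su_\al,\sE]$, and $v=\sum\mu_\al\su_\al/\mu$.

\begin{lemma}\label{lem.prof}
In both regimes there is a profile with $v(0)=c$ and
\begin{gather*}
v'=-\gamma(v)(u_--v)(v-u_+),\qquad \gamma\sim1,\\
|\pa_y^l[\sn_\al,\su_\al,\sE]|\le C|v'|\quad(1\le l\le3),\qquad |\sn_i-\sn_e|+|\su_i-\su_e|\le C\la^2|v'| .
\end{gather*}
In case {\rm(A)}, $|v'|\le Ce^{-|y|/C}$ and $\su_\al'=(1+O(\la^2))v'$. As $\la\to0$, $[\sn_\al,\su_\al]$ converges in $C^2_{loc}$ to the Navier-Stokes profile $[\sn,\su]$ defined by
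\begin{equation}\label{NSprof}
\mu\su'=p(\su)-\Gamma=-mj\frac{(u_--\su)(\su-u_+)}{\su},\qquad \su(0)=c,\qquad \sn=j/\su .
\end{equation}
In case {\rm(B)}, with $n_0=j/c$, we have $\gamma=mn_0/\mu+O(\de)$, $|v'|\le C\de^2$, $\|v'\|^2\sim\de^3$, and
\[
|\su_\al'-v'|+|\su_i-\su_e|+|\sE'|+|\pa_y^l[\sn_\al,\su_\al,\sE]|\le C\de|v'|\qquad(l=2,3).
\]
\end{lemma}

\begin{proof}
Let $d=u_i-u_e$. System \eqref{ODE} gives
\begin{equation}\label{red}
\mu v'=\sum p_\al(u_\al)-\Gamma-\tfrac12\la^2E^2,\qquad \la^2E'=-\frac{jd}{u_iu_e},
\end{equation}
together with $\mu_\al u_\al''=\frac{dp_\al}{du}(u_\al)u_\al'-q_\al jE/u_\al$.

(A) Set $\nu=\la^{2/3}$, $d=\nu^2d_0$ and $d'=\nu d_1$. Then $v$ is a slow variable, and
\begin{gather*}
\nu d_0'=d_1,\qquad \nu d_1'=\beta(v)-\frac{j\mu}{\mu_i\mu_ev}E+O(\nu),\qquad \nu E'=-\frac{j}{v^2}d_0+O(\nu),\\
\beta(v)=\frac{p(v)-\Gamma}{\mu}\sum\frac{q_\al}{\mu_\al}\frac{dp_\al}{du}(v).
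\end{gather*}
The right-hand sides are smooth in $\nu$. At $\nu=0$ the fast eigenvalues solve $z^3=j^2\mu/(\mu_i\mu_ev^3)$, so none is imaginary. By Fenichel's theorem \cite{F}, for small $\nu$ there is a locally invariant graph over a neighborhood of $[u_+,u_-]$. It is $O(\nu)$-close to the critical curve in $C^8$, and it contains both rest points. On it, $v'$ is a function of $v$ that vanishes at $u_\pm$ and tends to $(p(v)-\Gamma)/\mu$ in $C^8$. The second equation of \eqref{red} reads
\begin{equation}\label{dE}
d=-\la^2j^{-1}u_iu_e\frac{dE}{dv}\,v' .
\end{equation}
All the assertions follow.

(B) At $\Gamma=2mjc$, the rest point has the simple eigenvalue $0$ and no other on the imaginary axis, by \eqref{char}. The eigenvector has equal $u_i$ and $u_e$ components. So the center manifold, with parameters $j,\Gamma$, is a $C^8$ graph over $v$, and it contains both rest points for small $\de$. On it, $v'$, $E$ and $d$ vanish at $v=u_\pm$. Hence they are regular multiples of $\pi(v)=(u_--v)(v-u_+)$, and their $v$-derivatives are $O(\de)$ on $[u_+,u_-]$. By \eqref{dE}, $d=O(\de)|v'|$. Then \eqref{red} gives $\mu v'=-mj\pi(v)/v+O(\de)\pi(v)$, and the remaining bounds follow by the chain rule.
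\end{proof}

In case (A), the last term of \eqref{jump} tends to $(m_e\mu_i-m_i\mu_e)\|\su'\|^2/(mj)$ as $\la\to0$. Thus the relation $\phi=\kappa\ln n$ of \cite{DL}, which holds through rarefaction waves, fails across a shock in the quasineutral limit unless $\mu_i/m_i=\mu_e/m_e$.

\section{Stability of Riemann solutions}

\subsection{Approximate wave patterns}
We attach to the $k$-th wave a vector $W^k$ of values of $[n_\al,n_\al u_\al,E]$.

For a shock of speed $\sigma_k$, $W^k$ is the profile of Lemma \ref{lem.prof}, centered at $x=\sigma_kt+X_k(t)$. The shock frame is henceforth centered at this point, and the sign of $X_2$ is reversed together with that of $x$.

For a rarefaction wave, possibly trivial, let $[n^r,u^r]$ be the smooth simple wave of \eqref{Euler} used in \cite{MN86}. Thus $u^r-(-1)^kc\ln n^r$ is constant, and $u^r+(-1)^kc$ solves Burgers' equation with data $a_0+a_1\tanh x$, $a_1\ge0$, matching the end states. Put
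\begin{gather*}
E^r=\kappa\,\pa_x\ln n^r,\qquad n_e=n^r,\qquad n_eu_e=n^ru^r,\\
n_i=n^r+\la^2\pa_xE^r,\qquad n_iu_i=n^ru^r-\la^2\pa_tE^r .
\end{gather*}
The method of characteristics shows that $0\le\pa_xu^r\le1/t$ and $\|\pa_xu^r\|_{L^1}\le C$. It also shows that derivatives of $[n^r,u^r]$ of orders two to four are $O(1/t)$ in $L^1\cap L^\infty$, and that the wave approaches its end states exponentially in the distance from the fan.

The composite wave $[\bar n_\al,\bar u_\al,\bar E]$ is defined by
\[
[\bar n_\al,\bar n_\al\bar u_\al,\bar E]=W^1+W^2-[n_M,n_Mu_M,0].
\]
We start it at a large time $t_0$, when the two waves are well separated and the fans have spread out. This plays the role of the small slope parameter in \cite{DL}.

\subsection{Stability of the wave pattern}
Define the perturbation
\[
U=[\rho_i,\rho_e,\psi_i,\psi_e,\cE],\qquad \rho_\al=n_\al-\bar n_\al,\quad \psi_\al=u_\al-\bar u_\al,\quad \cE=\la(E-\bar E),
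\]
and put $w=\psi_i-\psi_e$.

\begin{theorem}\label{thm.st}
Let $m_\al,T_\al,\mu_\al>0$ be arbitrary. Assume one of the following.
\begin{itemize}
\item[(A)] The states $[n_L,u_L]$, $[n_R,u_R]$ are arbitrary, and $\la\le\la_0$, where $\la_0>0$ depends on these states.
\item[(B)] $\la>0$ is arbitrary, the three states of the Riemann solution lie in a compact set $\mathcal K\subset(0,\infty)\times\R$, and each shock has strength at most $\de_0=\de_0(\la,\mathcal K)>0$.
\end{itemize}
Then there are $\eps_0,t_*,C_0>0$ with the following property. Let $t_0\ge t_*$. Let the data at $t=t_0$ satisfy $\la^2\pa_xE=n_i-n_e$, and let their perturbation $U_0$ from the composite wave with $X_k=0$ satisfy $\|U_0\|_{H^1}\le\eps_0$. Then \eqref{NSP} has a unique global strong solution, and there are $C^1$ shifts $X_k$ such that
\begin{multline}\label{main}
\sup_{t\ge t_0}\|U\|_{H^1}^2+\int_{t_0}^\infty\Big(\|\pa_xU\|^2+\sum\|\pa_x^2\psi_\al\|^2+\sum_k|\dot X_k|^2\Big)dt\\
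\le C_0\big(\|U_0\|_{H^1}^2+t_0^{-1/4}\big).
\end{multline}
Moreover,
\begin{equation}\label{asym}
\lim_{t\to\infty}\Big(\sup_{x\in\R}\big|[n_\al-\bar n_\al,u_\al-\bar u_\al,E-\bar E]\big|+\sum_k|\dot X_k|\Big)=0 .
\end{equation}
\end{theorem}

The rarefaction waves may be strong in both cases, and in \eqref{asym} they may be replaced by the centered waves with zero field. For a single shock, translation invariance removes the restriction on $t_0$ and the term $t_0^{-1/4}$. By scaling, (A) also covers $\la=1$ with both viscosities multiplied by a large factor.

We now fix the shifts. In the frame of a shock let
\begin{equation}\label{Y}
Y(U)=\sum\Big(m_\al\sn_\al\su_\al'\psi_\al+T_\al\frac{\sn_\al'}{\sn_\al}\rho_\al\Big)+\la\sE'\cE .
\end{equation}
Fix $0\le\chi\in C_c^\infty(-1,1)$, $\chi\not\equiv0$. For each shock we require, at all times,
\begin{align}
&\int\chi\sum m_\al\rho_\al\,dy=0&&\text{in case (A)},\label{modA}\\
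&\int KY(U)\,dy=0,\quad K=1+\de^{-1/2}(v-u_+),&&\text{in case (B)}.\label{modB}
\end{align}
At $U=0$, the derivative of the left side with respect to the shift of that shock is $\int\chi\sum m_\al\sn_\al'\sim1$ in case (A). In case (B) it is $\int KY([\sn_\al',\su_\al',\la\sE'])\sim\de^3$. The derivative with respect to the other shift is exponentially small in $t$. So the implicit function theorem determines $C^1$ shifts as long as $U$ is small and the waves are separated, and $|X_k(t_0)|\le C_*\|U_0\|$. Here and below, $C_*$ may depend on all fixed parameters, including $\la$ and the shock strengths, but not on $t_0$ or on the numbers $t_1,\eps$ introduced next.

Let $\fa=\sum_k|v_k'|$, summed over the shocks. On an interval $[t_0,t_1]$ put
\begin{gather*}
D=\|\pa_xU\|^2,\qquad \Lambda=\int\fa|U|^2dx,\qquad M^2=\int_{t_0}^{t_1}(D+\Lambda)\,dt,\\
N^2=\sup_{[t_0,t_1]}\|U\|_{H^1}^2+M^2+\int_{t_0}^{t_1}\sum\|\pa_x^2\psi_\al\|^2dt .
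\end{gather*}

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{thm.st}, there are $\eps>0$ and $t_*$ such that the following holds. If $t_0\ge t_*$, \eqref{modA} or \eqref{modB} holds on $[t_0,t_1]$, $|X_k(t_0)|\le1$, and $\sup_{[t_0,t_1]}\|U\|_{H^1}\le\eps$, then
\[
N^2\le C_*\big(\|U(t_0)\|_{H^1}^2+t_0^{-1/4}\big).
\]
\end{proposition}

\subsection{Energy estimates}
We work under the hypotheses of Proposition \ref{prop}. Lemma \ref{lem.X} below gives $|\dot X_k|\le C_*(\eps+1/t)$. So, by continuity, the distance between the two waves stays at least $t/C_*$, and all their interaction terms are exponentially small in $t$.

Let $A$ denote any function with $\|A(t)\|_{L^1\cap L^\infty}\le C_*/t$, and let $b\ge0$ be the sum of $\pa_xu^r$ over the rarefaction waves. Then $b^2$, $\pa_tb$ and $b\fa$ are of type $A$. The functions $\pa_x\bar u_\al-b$, $\pa_x^2[\bar n_\al,\bar u_\al]$, $\bar n_i-\bar n_e$ and $\bar u_i-\bar u_e$ equal the corresponding sums over the shock profiles, up to terms of type $A$. Also $|\pa_x\bar n_\al|\le C(\fa+b)+|A|$.

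The continuity and field equations are linear in $[n_\al,n_\al u_\al,E]$, and $T_\al-m_\al c^2=q_\al\kappa$. Hence
\begin{align}
&\pa_t\rho_\al+u_\al\pa_x\rho_\al+n_\al\pa_x\psi_\al+\rho_\al\pa_x\bar u_\al+\psi_\al\pa_x\bar n_\al=f_\al,\label{e1}\\
&m_\al(\pa_t\psi_\al+u_\al\pa_x\psi_\al+\psi_\al\pa_x\bar u_\al)+T_\al\pa_x\ln\frac{n_\al}{\bar n_\al}-\frac{q_\al}\la\cE\notag\\
&\hspace{40mm}=\frac{\mu_\al}{n_\al}\Big(\pa_x^2\psi_\al-\frac{\rho_\al}{\bar n_\al}\pa_x^2\bar u_\al\Big)+m_\al g_\al,\label{e2}\\
&\pa_t\cE+\bar u_e\pa_x\cE+\frac1\la\Big(\sum q_\al n_\al\psi_\al+(\bar u_i-\bar u_e)\rho_i\Big)=f_0,\qquad \la\pa_x\cE=\rho_i-\rho_e .\label{e3}
\end{align}
Here $[f_\al,g_\al,f_0]$ is the sum over the shocks of $\dot X_k\pa_x[\sn_\al,\su_\al,\la\sE]$, plus a term of type $A$ in $g_\al$. In the frame of one shock these equations become
\begin{equation}\label{lin}
\begin{aligned}
&\pa_t\rho_\al+(\sn_\al\psi_\al+\su_\al\rho_\al)'=\dot X\sn_\al'+\cdots,\\
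&m_\al\big(\pa_t\psi_\al+(\su_\al\psi_\al)'\big)+T_\al\Big(\frac{\rho_\al}{\sn_\al}\Big)'-\frac{q_\al}\la\cE
=\frac{\mu_\al}{\sn_\al}\Big(\psi_\al''-\frac{\su_\al''}{\sn_\al}\rho_\al\Big)+m_\al\dot X\su_\al'+\cdots,\\
&\pa_t\cE+\su_e\cE'+\frac1\la\Big(\sum q_\al\sn_\al\psi_\al+(\su_i-\su_e)\rho_i\Big)=\la\dot X\sE'+\cdots .
\end{aligned}
\end{equation}
The dots stand for $\dot XU'$, for nonlinear terms bounded by $C_*|U|(|U|+|U'|+\sum|\psi_\al''|)$, and for terms due to the other wave. Second derivatives occur only in the second equation.

Throughout we write
\[
\cR=C_*\big(\|U(t_0)\|_{H^1}^2+t_0^{-1/4}+(\eps+t_0^{-1/4})N^2\big).
\]
With $|\pa U|=|\pa_xU|+\sum|\pa_x^2\psi_\al|$, the integrals over $[t_0,t_1]\times\R$ of
\begin{equation}\label{rem}
|A|(|A|+|U|+|\pa U|),\quad b(|U|+|\pa U|)|\pa U|,\quad (|U|+|\dot X_k|)(|\pa U|^2+\fa|U|^2)
\end{equation}
are at most $\cR$. For instance,
\[
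\iint|A||U|\le C_*\int t^{-1}\|U\|^{1/2}\|\pa_xU\|^{1/2}dt\le C_*t_0^{-1/4}N .
\]
Terms bounded by $C_*$ times \eqref{rem} are called \emph{negligible}. To prove Proposition \ref{prop} it suffices to show that $N^2\le\cR$, and then to take $\eps$ and $1/t_0$ small.

\begin{lemma}\label{lem.X}
For each shock, $\|v'\|\,|\dot X|\le C\Lambda^{1/2}+C_*\big(\eps(D+\Lambda)^{1/2}+1/t\big)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{modA} or \eqref{modB} in time, use \eqref{lin}, and move the derivatives in the linear terms onto the coefficients. The term $\dot XU'$ changes the coefficient of $\dot X$ by at most $C_*\eps$. After one integration by parts in the viscous term, the other dotted terms contribute at most $C_*(\eps(D+\Lambda)^{1/2}+1/t)$.

In case (A) only the continuity equations are used, and the linear terms are at most $C\|U\|_{L^2(-1,1)}\le C\Lambda^{1/2}$.

In case (B) the coefficient of $\dot X$ is comparable to $\de^3$. By Lemma \ref{lem.prof}, the first two derivatives of the coefficients of $KY$ are $O(\de|v'|)$. The terms with a factor $1/\la$ have coefficients $\sum q_\al\sn_\al\su_\al'$ or $\sE'$, which are also $O(\de|v'|)$. So the linear terms are at most $C\de\int|v'||U|\le C\de^{3/2}\Lambda^{1/2}$.
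\end{proof}

Next let $H_\al=n_\al\ln(n_\al/\bar n_\al)-\rho_\al$ and
\[
\eta=\sum\big(\tfrac12m_\al n_\al\psi_\al^2+T_\al H_\al\big)+\tfrac12\cE^2\sim|U|^2 .
\]
In the frame of a shock define the quadratic forms
\begin{align*}
Q&=\sum\Big(\frac{\su_\al}2\Big(m_\al\sn_\al\psi_\al^2+\frac{T_\al}{\sn_\al}\rho_\al^2\Big)+T_\al\rho_\al\psi_\al-\mu_\al\psi_\al\psi_\al'\Big)+\frac{\su_e}2\cE^2,\\
B&=-\sum\Big(m_\al\sn_\al\su_\al'\psi_\al^2+\mu_\al\frac{\su_\al''}{\sn_\al}\rho_\al\psi_\al\Big)+\frac{\su_e'}2\cE^2-\frac{\su_i-\su_e}\la\rho_i\cE .
\end{align*}

\begin{lemma}[Zero-order estimate]\label{lem.0}
For each shock let $K_k\ge0$ be a $C^2$ function of $y$ with $|K_k'|\le C_*|v_k'|$ and $K_k(+\infty)=1$. Let $\mathbf K(t,x)$ be the product of these weights. Then, for $t_0\le\tau\le t_1$,
\begin{multline}\label{zero}
\int\mathbf K\eta(\tau)\,dx+\int_{t_0}^\tau\!\!\int\mathbf K\sum\mu_\al|\pa_x\psi_\al|^2\,dxdt\\
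-\sum_k\int_{t_0}^\tau\!\!\int\big(K_k'Q_k+K_kB_k+\dot X_kK_kY_k\big)\,dydt\le\cR .
\end{multline}
\end{lemma}

\begin{proof}
From \eqref{e1},
\[
\pa_tH_\al+\pa_x(u_\al H_\al+\rho_\al\psi_\al)=n_\al\psi_\al\pa_x\ln(n_\al/\bar n_\al)+\rho_\al f_\al/\bar n_\al .
\]
Multiply this by $T_\al$, \eqref{e2} by $n_\al\psi_\al$ and \eqref{e3} by $\cE$, and add. The terms $\la^{-1}q_\al n_\al\psi_\al\cE$ cancel, and
\begin{multline*}
\pa_t\eta+\pa_x\mathcal Q+\sum\mu_\al|\pa_x\psi_\al|^2=-\sum\Big(m_\al n_\al\psi_\al^2\pa_x\bar u_\al+\mu_\al\frac{\pa_x^2\bar u_\al}{\bar n_\al}\rho_\al\psi_\al\Big)+\frac12\cE^2\pa_x\bar u_e\\
-\frac{\bar u_i-\bar u_e}\la\rho_i\cE+\sum\Big(m_\al n_\al\psi_\al g_\al+T_\al\frac{\rho_\al f_\al}{\bar n_\al}\Big)+f_0\cE,
\end{multline*}
where
\[
\mathcal Q=\sum\big(u_\al(\tfrac12m_\al n_\al\psi_\al^2+T_\al H_\al)+T_\al\rho_\al\psi_\al-\mu_\al\psi_\al\pa_x\psi_\al\big)+\tfrac12\bar u_e\cE^2 .
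\]
Multiply by $\mathbf K$ and integrate. Near the $k$-th shock, the quadratic part of $\mathcal Q-\sigma_k\eta$, written in the shock frame, is $Q_k$. Also $(\mathbf K-1)b$ is of type $A$. Up to negligible terms we thus obtain \eqref{zero} with the additional right-hand side
\begin{equation}\label{rar}
\iint b\Big(\frac12\cE^2-\sum m_\al n_\al\psi_\al^2\Big)dxdt .
\end{equation}
As in \cite{DL}, this is handled with the difference of the momentum equations. By \eqref{e2} and \eqref{e3}, up to terms with negligible integrands,
\[
\frac d{dt}\int\la m_*b\,w\cE\,dx=\int b\,(\cE^2-m_*n_ew^2)\,dx .
\]
Here we used that $n_i-n_e=\la\pa_x\cE+\bar n_i-\bar n_e$, so that $b(n_i-n_e)|U|^2$ is negligible. The boundary terms in time are at most $C_*N^2/t_0$. Since $m_*w^2\le\sum m_\al\psi_\al^2$, it follows that $\iint b\cE^2\le\iint b\sum m_\al n_\al\psi_\al^2+\cR$. So \eqref{rar} is at most $\cR$.
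\end{proof}

\begin{lemma}[Derivative estimates]\label{lem.1}
For $t_0\le\tau\le t_1$,
\begin{multline}\label{first}
\sum\|\pa_x\rho_\al(\tau)\|^2+\int_{t_0}^\tau D\,dt\\
\le C\|U(\tau)\|^2+C\int_{t_0}^\tau\Big(\sum\|\pa_x\psi_\al\|^2+\Lambda\Big)dt+\cR .
\end{multline}
Moreover, $N^2\le C_*(\sup\|U\|^2+M^2)+\cR$.
\end{lemma}

\begin{proof}
We drop the index $\al$. Differentiating \eqref{e1} gives the exact identity
\begin{equation}\label{rhox}
\pa_t\frac{\rho_x^2}{2n^3}+\pa_x\frac{u\rho_x^2}{2n^3}+\frac{\rho_x\psi_{xx}}{n^2}=\frac{\rho_x}{n^3}\big(f_x-2\bar n_x\psi_x-\bar u_{xx}\rho-\bar n_{xx}\psi\big).
\end{equation}
The weight $n^{-3}$ removes the term $\bar u_x\rho_x^2$, which would have the wrong sign in a shock. Add $\mu_\al$ times \eqref{rhox} to $\rho_x/n$ times \eqref{e2}; the terms with $\psi_{xx}$ cancel. Integrate, and use
\[
\int\psi_t\frac{\rho_x}n\,dx=\frac d{dt}\int\frac{\psi\rho_x}n\,dx+\int\Big(\Big(\frac\psi n\Big)_x\rho_t+\frac{\psi\rho_xn_t}{n^2}\Big)dx ,
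\]
with $\rho_t$ and $n_t$ taken from the continuity equations. After summation over $\al$, \eqref{e3} shows that the field term is
\[
-\frac1\la\int\cE\sum q_\al\frac{\pa_x\rho_\al}{n_\al}\,dx=\int\Big(\frac{\cE_x^2}{n_e}-\frac{\cE\cE_x\pa_xn_e}{n_e^2}+\frac{n_i-n_e}{\la n_in_e}\cE\pa_x\rho_i\Big)dx .
\]
Here $|n_i-n_e|/\la\le|\cE_x|+C\la\fa+|A|$. Therefore, up to negligible terms,
\begin{multline*}
\frac d{dt}\sum\int\Big(\frac{\mu_\al|\pa_x\rho_\al|^2}{2n_\al^3}+\frac{m_\al\psi_\al\pa_x\rho_\al}{n_\al}\Big)dx+\int\Big(\sum\frac{T_\al|\pa_x\rho_\al|^2}{n_\al^2}+\frac{\cE_x^2}{n_e}\Big)dx\\
\le C(D+\Lambda)^{1/2}\Big(\sum\|\pa_x\psi_\al\|+\Lambda^{1/2}+\sum_k\|v_k'\||\dot X_k|\Big).
\end{multline*}
Lemma \ref{lem.X} and Young's inequality give \eqref{first}.

Next multiply \eqref{e2} by $-\pa_x^2\psi_\al$, and integrate the field term by parts. This gives
\[
\sup\|\pa_x\psi_\al\|^2+\int_{t_0}^{t_1}\|\pa_x^2\psi_\al\|^2dt\le C_*M^2+\cR .
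\]
Together with \eqref{first} and $\la\cE_x=\rho_i-\rho_e$, this proves the last assertion.
\end{proof}

It remains to prove that
\begin{equation}\label{goal}
\sup_{[t_0,t_1]}\|U\|^2+M^2\le\cR .
\end{equation}
If there is no shock, this follows at once from Lemmas \ref{lem.0} and \ref{lem.1}.

\section{Small Debye length case}

\begin{proof}[Proof of Proposition \ref{prop} in case {\rm(A)}]
We choose in turn two lengths $L$ and $R$, and then $\la$. The constants $C$ and $C_R$ do not depend on $\la$, and $C$ does not depend on $R$.

\medskip\noindent{\bf Step 1.} {\it Reduction to a local estimate.}
Lemma \ref{lem.prof} gives $|B|\le C|v'||U|^2$ and $|Y|\le C|v'||U|$. So Lemmas \ref{lem.X}--\ref{lem.1}, with $K_k=1$, yield
\begin{equation}\label{A1}
\|U(\tau)\|^2+\int_{t_0}^\tau D\,dt\le C\int_{t_0}^\tau\Lambda\,dt+\cR .
\end{equation}
Since $\Lambda\le C\|U\|^2$, Gronwall's inequality gives
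\begin{equation}\label{A2}
\int_{t_0}^{\min\{t_0+1,t_1\}}\|U\|_{H^1}^2\,dt\le\cR .
\end{equation}
In the frame of each shock, $|U(t,y)|^2\le C(\Lambda+(1+|y|)D)$. Hence
\begin{equation}\label{A3}
\int_{|y|>L}|v'||U|^2dy\le Ce^{-L/C}(D+\Lambda).
\end{equation}
By \eqref{A1} and \eqref{A3}, we can fix $L\ge1$, independently of $\la$, so that
\begin{equation}\label{A4}
M^2\le C\sum_k\int_{t_0}^{t_1}\|U\|_{L^2(|y_k|<L)}^2dt+\cR .
\end{equation}

\medskip\noindent{\bf Step 2.} {\it Refraction of Langmuir waves.}
Fix one shock and $R\ge L$. Let $I=(-3R,3R)$, and let $\tn{\cdot}$ be the norm of $L^2((-\infty,t_1)\times I)$. Take a smooth function $0\le\vartheta(t)\le1$, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. Put $V=\vartheta U$ and $\xi=\vartheta\dot X$. In this step and the next, $\rho_\al,\psi_\al,\cE,w$ refer to $V$.

Then $V$ solves \eqref{lin} on $I$, with $\xi$ in place of $\dot X$ and with the dots replaced by terms $F$ satisfying $\tn F^2\le\cR$. Indeed, the nonlinear terms contribute $C_*\eps^2N^2$, the other wave contributes $C_*(1+N^2)/t_0$, and $\dot\vartheta U$ is covered by \eqref{A2}. We also have
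\[
\tn V^2+\tn{V'}^2+\int\xi^2dt\le C_RM^2+\cR .
\]
We claim that
\begin{equation}\label{refr}
\int_{-\infty}^{t_1}\!\int_{-2R}^{2R}(\cE^2+w^2)\,dydt\le C_R\la^{1/3}M^2+\cR .
\end{equation}
Set $\omega=\sqrt{\sn_e/m_*}$ and $z=\cE+\mathrm i\sqrt{m_*\sn_e}\,w$. Divide the momentum equations in \eqref{lin} by $m_\al$ and subtract them. Since $\sn_i-\sn_e$ and $\su_i-\su_e$ are $O(\la^2)$, the result and the last equation of \eqref{lin} give
\[
\pa_tz=\frac{\mathrm i\,\omega(y)}\la z+Z_0+Z_1',\qquad \tn{Z_0}^2+\tn{Z_1}^2\le C_RM^2+\cR .
\]
With $s_0=\la^{2/3}$, Duhamel's formula reads
\[
z(t)=e^{\mathrm i\omega\la^{-1/3}}z(t-s_0)+\int_0^{s_0}e^{\mathrm i\omega s/\la}(Z_0+Z_1')(t-s)\,ds .
\]
Multiply by $\zeta^2\overline{z(t)}$, where $\zeta\in C_c^\infty(I)$ equals $1$ on $[-2R,2R]$, and integrate in $y$. By Lemma \ref{lem.prof}, $\omega'\ge1/C_R$ and $|\omega'|+|\omega''|\le C$ on $I$. In the first term we integrate the oscillating factor by parts. In the second we move the derivative off $Z_1$, at the cost of a factor $C_R(1+s/\la)\le C_R\la^{-1/3}$. With norms taken on $I$, this gives
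\[
\|\zeta z(t)\|^2\le C_R\|z(t)\|_{H^1}\Big(\la^{1/3}\|z(t-s_0)\|_{H^1}+\la^{-1/3}\int_0^{s_0}\|[Z_0,Z_1](t-s)\|\,ds\Big).
\]
Integrate in $t$. As $\la^{-1/3}s_0=\la^{1/3}$, we obtain \eqref{refr}.

\medskip\noindent{\bf Step 3.} {\it The equations of the mixture.}
Let $J_\al=\sn_\al\psi_\al+\su_\al\rho_\al$, and define
\begin{gather*}
\rho=\frac1m\sum m_\al\rho_\al,\qquad J=\frac1m\sum m_\al J_\al,\qquad \psi=\frac1\mu\sum\mu_\al\psi_\al,\\
\Pi=\sum\big(m_\al\su_\al J_\al+m_\al j\psi_\al+T_\al\rho_\al-\mu_\al\psi_\al'\big)-\la\sE\cE .
\end{gather*}
Multiply the first equation of \eqref{lin} by $m_\al\su_\al$ and the second by $\sn_\al$, and add. The terms with $\xi$ cancel because $(\sn_\al\su_\al)'=0$. By the profile equation, the remaining source is $q_\al(\sE\rho_\al+\sn_\al\cE/\la)$, and the sum of these over $\al$ is $(\la\sE\cE)'$. Thus, with $[\sn,\su]$ from \eqref{NSprof},
\begin{equation}\label{mix}
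\begin{aligned}
&\pa_t\rho+J'=\xi\sn'+r_1,&& m\pa_tJ+\Pi'=r_2,\\
&J=\sn\psi+\su\rho+r_3,&& \Pi=m\su J+mj\psi+T\rho-\mu\psi'+r_4 .
\end{aligned}
\end{equation}
Also $\int\chi\rho\,dy=0$, by \eqref{modA}.

Let $o(1)$ denote quantities that tend to $0$ as $\la\to0$ for fixed $R$. We have $\psi_\al-\psi=O(|w|)$ and $\rho_\al-\rho=O(\la|\cE'|)$. So $r=[r_1,\dots,r_4]$ satisfies
\[
|r|\le C(|w|+|\cE|+|F|)+o(1)(|V|+|V'|+|\xi|).
\]
By \eqref{refr}, its squared $L^2$ norm on $(-\infty,t_1)\times(-2R,2R)$ is at most $o(1)M^2+\cR$. In the same way, $Q(V)$ differs from
\begin{equation}\label{Q0}
Q^0=\frac\su2\Big(m\sn\psi^2+\frac T\sn\rho^2\Big)+T\rho\psi-\mu\psi\psi'
\end{equation}
by a function whose $L^1$ norm there is at most $o(1)M^2+\cR$. Finally, $\mu|\psi'|^2\le\sum\mu_\al|\psi_\al'|^2$.

Now apply Lemma \ref{lem.layer}, in which $M_0^2\le CM^2+\cR$. Use \eqref{refr} to recover all components of $V$, and \eqref{A2} to return from $V$ to $U$. With the weight $K$ of \eqref{K}, and for large $R$, we obtain
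\begin{multline}\label{A5}
\frac1{CR^2}\int_{t_0}^{t_1}\|U\|_{L^2(-L,L)}^2dt\le\int_{t_0}^{t_1}\!\!\int_{-2R}^{2R}\Big(K\sum\mu_\al|\psi_\al'|^2-K'Q(U)\Big)dydt\\
+\big(CR^{-3}+o(1)\big)M^2+\cR ,
\end{multline}
where $\psi_\al$ again refers to $U$.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}
Apply Lemma \ref{lem.0} with the weights \eqref{K}. They are bounded uniformly in $R$ and vanish for $|y|\le R$. For large $t_0$ their product equals $K_k$ on $|y_k|\le2R$. By \eqref{A3} and Lemma \ref{lem.X}, the terms with $B_k$ and $Y_k$ are at most $Ce^{-R/C}M^2+\cR$. The same bound therefore holds for the sum over the shocks of the double integrals in \eqref{A5}. With \eqref{A4},
\[
M^2\le\big(CR^{-1}+CR^2e^{-R/C}+o(1)\big)M^2+\cR .
\]
Choose $R$ large and then $\la_0$ small. Then $M^2\le\cR$, and \eqref{A1} gives \eqref{goal}.
\end{proof}

\section{Weak shock case}

\begin{proof}[Proof of Proposition \ref{prop} in case {\rm(B)}]
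We apply Lemma \ref{lem.0} with the weights in \eqref{modB}, so that the terms with $Y_k$ vanish. Fix one shock. Then $1\le K\le1+\de^{1/2}$ and $K'=-\de^{-1/2}|v'|$. Put
\[
\hat\psi=\frac1m\sum m_\al\psi_\al,\qquad \psi=\frac1\mu\sum\mu_\al\psi_\al,\qquad Z^2=\Big(\hat\psi+\frac c{n_0}\rho_e\Big)^2+w^2+\cE^2 .
\]
Note that $|U|\le C(|\psi|+Z+|\cE'|)$, with $Z\ge0$.

\medskip\noindent{\bf Step 1.} {\it The quadratic forms.}
We have $\sum m_\al\psi_\al^2=m\hat\psi^2+m_*w^2$, $\sum T_\al\psi_\al=T\hat\psi+\kappa w$ and $\rho_i=\rho_e+\la\cE'$. Since $[\sn_\al,\su_\al]=[n_0,c]+O(\de)$,
\[
Q=\frac{mn_0c}2\Big(\hat\psi+\frac c{n_0}\rho_e\Big)^2+\frac c2(m_*n_0w^2+\cE^2)+\kappa\rho_ew+O(\de|U|^2+|U||U'|).
\]
By Lemma \ref{lem.prof},
\[
KB\le|v'|\big(\tfrac54mn_0\psi^2+CZ^2+C\de^{1/2}|U|^2\big).
\]
As $|v'|\le C\de^2$, for small $\de$ we get
\begin{multline}\label{B1}
-K'Q-KB\ge\de^{-1/2}|v'|\Big(\frac{Z^2}C+\kappa\rho_ew\Big)-\frac54mn_0|v'|\psi^2\\
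-C\de^{1/2}\big(|v'||U|^2+|U'|^2\big).
\end{multline}

\medskip\noindent{\bf Step 2.} {\it The coupling term.}
The term $\kappa\rho_ew$ is too large to be absorbed, but it oscillates in time. By \eqref{lin}, apart from the dotted terms,
\[
|\sn_ew+\la\pa_t\cE|+|\pa_t\rho_e|\le C\big(|U'|+|v'||U|+|v'||\dot X|\big).
\]
Multiplied by $|v'||U|$, the dotted terms are negligible. Replace $w$ by $-\la\pa_t\cE/\sn_e$ and integrate by parts in time. Using Lemma \ref{lem.X} and $\de^{-1/2}|v'|^{1/2}\le C\de^{1/2}$, we find
\begin{equation}\label{B2}
\de^{-1/2}\Big|\int_{t_0}^\tau\!\!\int|v'|\rho_ew\,dydt\Big|\le C\de^{3/2}\sup\|U\|^2+C\de^{1/2}M^2+\cR .
\end{equation}

\medskip\noindent{\bf Step 3.} {\it The acoustic mode.}
Since $\sn_\al'/\sn_\al=-\su_\al'/\su_\al$, formula \eqref{Y} gives
\[
KY=-|v'|\big(2mn_0\psi+O(Z+\de^{1/2}|U|+|\cE'|)\big).
\]
So \eqref{modB} and $\int|v'|\,dy=\de$ imply
\[
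\frac1\de\Big(\int|v'|\psi\,dy\Big)^2\le C\int|v'|\big(Z^2+\de|U|^2+|U'|^2\big)dy .
\]
Use the variable $s=(v-u_+)/\de$, for which $|s'|=\gamma\de s(1-s)$, and the inequality
\[
\int_0^1\psi^2ds\le\Big(\int_0^1\psi\,ds\Big)^2+\frac12\int_0^1s(1-s)|\pa_s\psi|^2ds .
\]
The latter follows by expansion in Legendre polynomials; cf.~\cite{KV}. Since $\gamma=mn_0/\mu+O(\de)$, we obtain
\begin{equation}\label{B3}
mn_0\int|v'|\psi^2dy\le\Big(\frac12+C\de\Big)\int\mu|\psi'|^2dy+C\int|v'|Z^2dy+C\de(D+\Lambda).
\end{equation}
If there are two shocks, cut the line at the midpoint between them. For each shock, apply the above inequality to the function that equals $\psi$ on its half-line and is constant on the other. Then the first integral on the right of \eqref{B3} extends over that half-line only. The error is at most $C_*e^{-t/C_*}\|U\|_{L^\infty}^2$, whose time integral is at most $\cR$.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}
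Insert \eqref{B1}--\eqref{B3} into \eqref{zero}, and use $\mu|\psi'|^2\le\sum\mu_\al|\psi_\al'|^2$. For small $\de_0$, a quarter of the viscous dissipation and half of the term $\de^{-1/2}|v'|Z^2/C$ remain. By \eqref{B3} these control $\Lambda$, up to $C\de_0(D+\Lambda)$. Therefore
\[
\sup\|U\|^2+\int_{t_0}^{t_1}\Big(\sum\|\pa_x\psi_\al\|^2+\Lambda\Big)dt\le C\de_0^{1/2}\big(\sup\|U\|^2+M^2\big)+\cR .
\]
Combining this with \eqref{first} and decreasing $\de_0$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.st}]
Local existence and uniqueness, with $U\in C_tH^1$ and $\psi_\al\in L^2_tH^2$, follow by the usual iteration for the Navier-Stokes equations. The field is a zero-order term determined by the last equation of \eqref{NSP}, and the Poisson equation is propagated. The existence time depends only on the $H^1$ bound and the lower bound of the densities. The energy identities above hold in this class by mollification.

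Fix $\eps$ as in Proposition \ref{prop}. If $\eps_0$ and $1/t_*$ are small, the proposition improves $\|U\|_{H^1}\le\eps$ to $\|U\|_{H^1}\le\eps/2$. Hence the solution and the shifts are global, and \eqref{main} follows with Lemma \ref{lem.X}.

By \eqref{rhox}, \eqref{e2} and the bound on $N$, the functions $\int n_\al^{-3}|\pa_x\rho_\al|^2dx$ and $\|\pa_x\psi_\al\|^2$ are integrable in time together with their derivatives. So they tend to zero. Also $\|\cE_x\|^2\le\la^{-1}\|\cE\|\,\|\pa_x(\rho_i-\rho_e)\|\to0$. Thus $D\to0$ and $\|U\|_{L^\infty}^2\le2\|U\|D^{1/2}\to0$. Then $\Lambda\to0$, and Lemma \ref{lem.X} gives $\dot X_k\to0$. This proves \eqref{asym}.
\end{proof}

\section{Appendix}

We prove the linear estimate used in Section 4. The coefficients $[\sn,\su]$ are given by \eqref{NSprof}, for a shock of any strength. Let $\Theta=1$ on $[0,1]$ and $\Theta=0$ on $[2,\infty)$, with $\frac{d\Theta}{ds}=-630(s-1)^4(2-s)^4$ on $[1,2]$. Put
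\begin{equation}\label{K}
\theta(y)=\Theta(|y|/R),\qquad K=k_\pm(1-\theta)\ \text{ for }\pm y\ge0,\qquad k_+=1,\quad k_-=(2+u_-/c)^2 .
\end{equation}
In this section, double integrals and the $L^2$ norm $\tn\cdot$ are taken over $(-\infty,t_1)\times(-2R,2R)$.

\begin{lemma}\label{lem.layer}
Let $L\ge1$. There are $C$ and $R_0$, and constants $C_R$ for $R\ge R_0$, with the following property. Suppose that $\rho,\psi\in L_t^2H_y^1$ and $J,\Pi,r,\xi\in L^2$ vanish for $t\le t_0$ and satisfy \eqref{mix} and $\int\chi\rho\,dy=0$. With $Q^0$ as in \eqref{Q0}, set
\begin{gather*}
\mathcal B=\iint\big(\mu K|\psi'|^2-K'Q^0\big),\\
M_0^2=\tn{[\rho',\psi']}^2+\int\big(\|[\rho,\psi]\|_{L^2(-1,1)}^2+\xi^2\big)dt .
\end{gather*}
Then
\begin{equation}\label{layer}
\frac1{CR^2}\int\|[\rho,\psi]\|_{L^2(-L,L)}^2dt\le\mathcal B+CR^{-3}M_0^2+C_R\tn r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\tn{[\rho,\psi]}\le CRM_0$. In Steps 1--3 we assume that all functions are smooth in $t$, and we prove \eqref{layer} with $\varrho=\tn r+\tn{\pa_tr}$ in place of $\tn r$.

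\medskip\noindent{\bf Step 1.} {\it The energy of the fluxes.}
Let
\[
\Phi=J/\sn,\qquad P=\Pi-m\su J,\qquad h=T\sn-\mu\su'=\Gamma-mj\su>0 .
\]
By \eqref{mix},
\begin{equation}\label{Phi}
m\sn(\pa_t\Phi+\su\Phi')+P'=r_2 .
\end{equation}
Up to errors $O(|r|+|\pa_tr|)$ we also have
\[
\pa_t\rho=\sn'(\xi-\Phi)-\sn\Phi',\qquad \pa_t\psi=\su'(\xi-\Phi)-\frac{P'}{m\sn}.
\]
Differentiate $P=mj\psi+T\rho-\mu\psi'+r_4$ in time. The coefficient of $\xi-\Phi$ is $mj\su'+T\sn'-\mu\su''=0$. So the shift disappears, and
\begin{equation}\label{P}
\pa_tP+\su P'+h\Phi'=\frac\mu m\Big(\frac{P'}\sn\Big)'+e_0+e_1',\qquad |e_0|+|e_1|\le C(|r|+|\pa_tr|).
\end{equation}
Multiply \eqref{Phi} by $\Phi$ and \eqref{P} by $P/h$. This gives
\begin{equation}\label{flux}
\pa_t\Big(\frac{m\sn\Phi^2}2+\frac{P^2}{2h}\Big)+\Big(\mathcal F-\frac{\mu PP'}{m\sn h}\Big)'+\mathfrak d=\Phi r_2+\frac Ph(e_0+e_1'),
\end{equation}
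where
\[
\mathcal F=\frac{mj\Phi^2}2+\frac{\su P^2}{2h}+\Phi P,\qquad
\mathfrak d=\frac{\mu|P'|^2}{m\sn h}-\frac{\mu j|\su'|}{\sn h^2}PP'+\frac{\Gamma|\su'|}{2h^2}P^2 .
\]
By \eqref{NSprof}, the square of the middle coefficient of $\mathfrak d$, divided by four times the product of the other two, equals
\[
\frac{(u_--\su)(\su-u_+)}{2(u_-+u_+)(u_-+u_+-\su)}<\frac12 .
\]
Hence $\mathfrak d\ge(|P'|^2+|\su'|P^2)/C$ for every strength.

\medskip\noindent{\bf Step 2.} {\it Matching with the physical energy.}
Freeze the coefficients at an end state $[n,u]$, where $h=Tn$, and drop $\psi'$ and $r$. Then $\Phi=\psi+u\rho/n$ and $P=mnu\psi+T\rho$. With $z_\pm=\psi\pm c\rho/n$, we have $\Phi\pm P/(mnc)=(1\pm u/c)z_\pm$. Therefore
\[
\mathcal F-kQ^0=\frac{mn}4\sum_\pm(u\pm c)\Big(\Big(1\pm\frac uc\Big)^2-k\Big)z_\pm^2 .
\]
This form is positive definite for $u=u_+<c$ and $k=k_+$. It is negative definite for $u=u_->c$ and $k=k_-$. Now $\mp\theta'\ge0$ and $K'=-k_\pm\theta'$ for $\pm y>0$. So for large $R$,
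\begin{multline}\label{match}
-\theta'\Big(\mathcal F-\frac{\mu PP'}{m\sn h}\Big)-K'Q^0\\
\ge\frac{|\theta'|}C(\rho^2+\psi^2)-C|\theta'|\big(|\psi'|^2+|r|^2+|P||P'|\big).
\end{multline}

Given $a>0$, the choice of $\Theta$ implies, for large $R$,
\[
|\theta'|\le aK+C_aR^{-5},\qquad |\theta'|^2/\theta\le a|\theta'|+C_aR^{-5}.
\]
Indeed, the first terms on the right suffice at distance more than $C/a$ from $|y|=R$ and $|y|=2R$, and the second terms suffice within that distance. Moreover,
\[
|\theta'||P||P'|\le a^{1/2}\theta|P'|^2+a^{-1/2}\frac{|\theta'|^2}\theta P^2,\qquad |\Phi|+|P|\le C(|\rho|+|\psi|+|\psi'|+|r|).
\]
Multiply \eqref{flux} by $\theta$, integrate, and discard the nonnegative energy at time $t_1$. After an integration by parts in $e_1'$, the right-hand side is at most
\[
a\iint\theta|P'|^2+R^{-3}M_0^2+C_{R,a}\varrho^2 .
\]
Add $\mathcal B$ to both sides, use \eqref{match}, and fix $a$ small. The terms with $R^{-5}$ contribute at most $CR^{-3}M_0^2$. We obtain
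\begin{equation}\label{G}
\frac{\mathcal G}C\le\mathcal B+CR^{-3}M_0^2+C_R\varrho^2,
\end{equation}
where
\[
\mathcal G=\iint\Big(\theta\big(|P'|^2+|\su'|P^2\big)+|\theta'|(\rho^2+\psi^2)\Big).
\]

\medskip\noindent{\bf Step 3.} {\it Recovery of $\rho$ and $\psi$.}
Multiply \eqref{Phi} by $\theta e^{-y/R}\Phi$ and integrate. Since $\sn\su=j$ is constant,
\[
\frac1R\iint\theta\Phi^2\le C\iint|\theta'|\Phi^2+CR\iint\theta\big(|P'|^2+|r|^2\big).
\]
Thus
\[
\int\|[\Phi,P]\|_{L^2(-L,L)}^2dt\le CR^2(\mathcal G+\varrho^2).
\]
By \eqref{mix},
\[
\rho=-\frac\sn\su\psi+O(|\Phi|+|r|),\qquad \mu\psi'-\Big(mj-\frac{T\sn}\su\Big)\psi=O(|\Phi|+|P|+|r|).
\]
The homogeneous equation has the solution $\su'$. So at each time $[\rho,\psi]=\beta[\sn',\su']$ for some number $\beta$, up to an error bounded in $L^2(-L,L)$ by $C\|[\Phi,P,r]\|_{L^2(-L,L)}$. Since $\int\chi\rho=0$ and $\int\chi\sn'>0$, $\beta$ obeys the same bound. With \eqref{G}, this proves \eqref{layer} with $\varrho$ in place of $\tn r$.

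\medskip\noindent{\bf Step 4.} {\it Smoothing in time.}
Let $g^\nu$ be the convolution of $g$ in $t$ with a nonnegative mollifier of mass one supported in $(0,\nu)$. It uses only past values of $g$. It preserves \eqref{mix} and the constraint. It does not increase $M_0$, $\tn r$ or $\iint K|\psi'|^2$, and $\tn{\pa_tr^\nu}\le C\nu^{-1}\tn r$.

Put $\Delta=[\rho-\rho^\nu,\psi-\psi^\nu]$. By \eqref{mix}, $\pa_t[\rho,J]$ is bounded in $L_t^2H_y^{-1}$ by $C_R(M_0+\tn r)$. Hence
\[
\|\Delta\|_{L_t^2H_y^{-1}}\le C_R(\nu M_0+\tn r),\qquad \|\Delta\|_{L_t^2H_y^1}\le C_RM_0\qquad(\nu\le1).
\]
Since $\int K'\psi\psi'\,dy=-\frac12\int K''\psi^2dy$, smoothing changes $\iint K'Q^0$ by at most $C_RM_0\tn\Delta$. By interpolation, for small $\nu=\nu(R)$,
\[
C_RM_0\tn\Delta+\tn\Delta^2\le R^{-3}M_0^2+C_R'\tn r^2 .
\]
Applying Steps 1--3 to the smoothed functions now gives \eqref{layer}.
\end{proof}

\end{document}
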